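\documentclass{amsart}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CLAIM}{Claim}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\Pet{\mathsf P}
\newcommand\cK{\mathcal K}
\newcommand\cD{\mathcal D}
\newcommand\cC{\mathcal C}

\begin{document}
\title{The excluded odd minors for even-cycle decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a $2$-connected loopless Eulerian graph with an even number of edges. It is known that $E(G)$ can be partitioned into cycles of even length if $G$ is planar (Seymour), has no $K_5$-minor (Zhang), or has no odd-$K_4$-minor (Huynh, Oum, and Verdian-Rizi).

We prove the strongest possible theorem of this kind. In the setting of signed graphs, there are exactly three minor-minimal counterexamples to the existence of such a partition: odd-$K_5$ and two signed graphs derived from the Petersen graph.

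It follows that $K_4$ can be replaced by $K_5$ minus an edge in the theorem of Huynh, Oum, and Verdian-Rizi. We also deduce that their original conjecture on graphs with no odd-$K_5$-minor, which is false in general, is true for all $3$-connected graphs.
\end{abstract}

\keywords{even-cycle decomposition, Eulerian graph, signed graph, odd minor, Petersen graph}
\maketitle

\section{Introduction}\label{sec:intro}
An \emph{even-cycle decomposition} of a graph is a family of cycles of even length that uses every edge exactly once. Our graphs may have parallel edges but no loops, and \emph{Eulerian} means that all degrees are even. Each cycle lies in a single block, so the question of interest is which $2$-connected Eulerian graphs with an even number of edges are even-cycle decomposable. The graph $K_5$ is not. Seymour~\cite{planar} showed that all planar ones are, and his theorem was extended by Zhang.

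\begin{THM}[Zhang~\cite{nok5}]\label{zhang}
A $2$-connected Eulerian graph with an even number of edges and no $K_5$-minor is even-cycle decomposable.
\end{THM}

This theorem does not cover all bipartite graphs, for which the problem is trivial. Odd minors, defined in Section~\ref{sec:sign}, are better suited to the problem because they keep track of parity.

\begin{THM}[Huynh, Oum, and Verdian-Rizi~\cite{HOV}]\label{hov}
A $2$-connected Eulerian graph with an even number of edges and no odd-$K_4$-minor is even-cycle decomposable.
\end{THM}

Neither theorem contains the other. To our knowledge they are still the best excluded-minor results on the problem; see Diko and Maz\'ak~\cite{DM} for a recent account. An early version of~\cite{HOV} conjectured a common generalization, namely that it suffices to exclude odd-$K_5$. This was disproved by Heo, whose example appears in~\cite{HOV}. It is a signing of the Petersen graph with a doubled perfect matching, and we denote it by $\Pet_1$.

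We show that exactly one further obstruction is needed to repair the conjecture. It is a signed graph $\Pet_0^+$ on eleven vertices, also derived from the Petersen graph. Here is our main theorem.

\begin{THM}\label{main}
Let $G$ be a $2$-connected Eulerian graph with an even number of edges. If $G$ has none of odd-$K_5$, $\Pet_1$, and $\Pet_0^+$ as a signed minor, then $G$ is even-cycle decomposable.
\end{THM}

The theorem is best possible, since each of the three signed graphs is a minor-minimal counterexample (Proposition~\ref{sharp}). All three have a $K_5$-minor when signs are ignored, so Theorem~\ref{zhang} follows. We also obtain the optimal form of Theorem~\ref{hov}. Let $K_5^-$ denote $K_5$ with one edge deleted.

\begin{THM}\label{oneminor}
The following are equivalent for a simple graph $H$.
\begin{enumerate}[(i)]
\item Every $2$-connected Eulerian graph with an even number of edges and no odd-$H$-minor is even-cycle decomposable.
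\item $H$ is isomorphic to a subgraph of $K_5^-$.
\end{enumerate}
\end{THM}

For $3$-connected graphs the two Petersen obstructions disappear, and the original conjecture holds.

\begin{THM}\label{3conn}
A $3$-connected Eulerian graph with an even number of edges and no odd-$K_5$-minor is even-cycle decomposable.
\end{THM}

Heo's example shows that the connectivity cannot be lowered. Without the condition on odd minors there are infinitely many $3$-connected counterexamples~\cite{MM}.

Our proof uses neither a structure theorem nor any of the earlier theorems above. It has two parts. We first find a decomposition into cycles of length at least three, with no regard to their parities. This part refines the proof of the circuit cover theorem of Alspach, Goddyn, and Zhang~\cite{AGZ}. From that proof we borrow the use of chains of cycles, which goes back to Seymour~\cite{sums}, and the reduction to a theorem of Ellingham~\cite{ellingham}. Their theorem would only give us a Petersen minor, whereas we need enough structure to determine the parity of the whole graph. In the second part we look for an even cycle whose removal leaves a $2$-connected graph, and find an odd-$K_5$-minor when this fails. Such removable cycles were studied by Conlon~\cite{conlon} in simple $3$-connected graphs, and without the parity condition by Goddyn, van den Heuvel, and McGuinness~\cite{GHM} in graphs with no Petersen minor.

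Section~\ref{sec:sign} describes the three obstructions and restates our results for signed graphs. Section~\ref{sec:petersen} examines small extensions of the doubled Petersen graph. The two parts of the proof occupy Sections~\ref{sec:faithful} and~\ref{sec:proof}, and Theorems~\ref{oneminor} and~\ref{3conn} are derived in Section~\ref{sec:cons}.

\section{Signed graphs and the three obstructions}\label{sec:sign}
In a \emph{signed graph} each edge is \emph{positive} or \emph{negative}. From now on a signed graph, or a path in it, is called \emph{even} or \emph{odd} according to its number of negative edges. A cycle is \emph{balanced} if it is even in this sense, and a signed graph is \emph{balanced} if all its cycles are. A \emph{digon} is an unbalanced cycle of length two. A signed graph is \emph{decomposable} if its edge set can be partitioned into balanced cycles.

\emph{Re-signing} changes the signs of all edges in a cut. It preserves the parity of every Eulerian subgraph, and two signings with the same balanced cycles differ by a re-signing~\cite{zaslavsky}. Thus a balanced subgraph can be made all positive. Likewise, a subgraph whose unbalanced cycles are exactly its cycles of odd length can be made all negative. We identify signed graphs that differ by a re-signing.

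A (signed) \emph{minor} is obtained by re-signing, deleting vertices and edges, and contracting positive edges. To contract an arbitrary edge we first re-sign to make it positive, and we discard any loops that arise. For a graph $H$, \emph{odd-$H$} is $H$ with all edges negative. We regard an ordinary graph $G$ as odd-$G$, which is decomposable exactly when $G$ is even-cycle decomposable.

We call a graph \emph{$2$-connected} if it is connected and has at least two edges and no cut vertex. A \emph{$2$-separation} of $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs, each with an edge, that have union $G$ and share exactly two vertices $x,y$, the \emph{boundary}. If $G$ is $2$-connected, then so is $G_i+xy$, and the blocks of $G_i$ form a path from $x$ to $y$.

\subsection*{The doubled Petersen graph}
Take vertices $a_i,b_i$ for $i\in\mathbb Z_5$ and the two cycles
\[
A=a_0a_1a_2a_3a_4,\qquad B=b_0b_2b_4b_1b_3,
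\]
whose edges we call \emph{rim edges}. Join $a_i$ and $b_i$ by a digon, called \emph{spoke} $i$. We call the result $\Pet_0$ if $A$ and $B$ are balanced, $\Pet_1$ if $A$ is balanced and $B$ is not, and $\Pet_2$ if neither is balanced. The underlying graph has the symmetries $i\mapsto\pm i+c$, as well as the symmetry $a_i\mapsto b_{2i}$, $b_i\mapsto a_{2i}$, which exchanges $A$ and $B$.

Let $\Pet_0^+$ be obtained from $\Pet_0$ by replacing spoke $0$ with two digons \emph{in series}, that is, with digons $a_0m$ and $mb_0$ for a new vertex $m$. Let $\cK$ be the class of signed graphs with none of odd-$K_5$, $\Pet_1$, and $\Pet_0^+$ as a minor. Since ordinary graphs have no digons, Theorems~\ref{main} and~\ref{3conn} are special cases of the next two theorems.

\begin{THM}\label{main-signed}
Every $2$-connected Eulerian even signed graph in $\cK$ is decomposable.
\end{THM}

\begin{THM}\label{3conn-signed}
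Every $3$-connected Eulerian even signed graph that has no odd-$K_5$-minor and no five vertex-disjoint digons is decomposable.
\end{THM}

Together with Theorem~\ref{main-signed}, the next proposition shows that our three signed graphs are exactly the minor-minimal counterexamples. The assertions about $\Pet_1$ are due to Heo.

\begin{PROP}\label{sharp}
Each of odd-$K_5$, $\Pet_1$, and $\Pet_0^+$ is $2$-connected, Eulerian, even, and not decomposable. None of them is a minor of another.
\end{PROP}
\begin{proof}
The first three properties are immediate. Odd-$K_5$ has ten edges and its balanced cycles have length four, so it is not decomposable. In a cycle decomposition of $\Pet_1$ or $\Pet_0^+$ without digons, each cycle alternates between rim edges and spokes. It therefore traces a cycle of the Petersen graph whose length is divisible by four, and hence is eight. So each cycle uses four of the ten rim edges, which is impossible.

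A $K_5$-minor of the Petersen graph arises only by contracting a perfect matching and keeping all other edges. The matching has zero or two edges in $A$, so $A$ becomes a cycle of odd length. Hence $\Pet_0$ and $\Pet_1$ have no odd-$K_5$-minor. Also $\Pet_1$ is not a minor of $\Pet_0$, since they are different and have the same size. Finally, a minor of $\Pet_0^+$ in which every vertex has at least three neighbours is a minor of $\Pet_0$.
\end{proof}

We end this section with two standard tools.

\begin{LEM}\label{digon}
Let $(G_1,G_2)$ be a $2$-separation of a $2$-connected signed graph $G$, with boundary $\{x,y\}$. If $G_2$ is unbalanced, then $G_1$ with an added digon $xy$ is a minor of $G$.
\end{LEM}
\begin{proof}
By Menger's theorem, $G_2$ has two disjoint paths from $\{x,y\}$ to an unbalanced cycle. Contract these paths, and shorten the cycle to a digon.
\end{proof}

For distinct vertices $x,y$, an \emph{$x$--$y$ chain} is a sequence $C_1,\dots,C_k$ of edge-disjoint cycles such that $x$ lies in $C_1$ only, $y$ lies in $C_k$ only, and $C_i$ meets $C_j$ if and only if $\abs{i-j}\le1$.

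\begin{LEM}\label{chain}
A family of edge-disjoint cycles whose union contains an $x$--$y$ path includes an $x$--$y$ chain. The union of an $x$--$y$ chain and a $2$-connected graph containing $x$ and $y$ is $2$-connected.
\end{LEM}
\begin{proof}
A shortest sequence of successively intersecting cycles leading from $x$ to $y$ is a chain. If one vertex is deleted from the union of a chain, then each remaining component contains $x$ or $y$.
\end{proof}

\section{Extensions of the doubled Petersen graph}\label{sec:petersen}
A digon has one edge of each sign after any re-signing. We use this freedom repeatedly to find odd-$K_5$-minors.

\begin{LEM}\label{small}
\begin{enumerate}[(i)]
\item $\Pet_2$ has an odd-$K_5$-minor.
\item Add to $\Pet_0$ an edge $e$ with both ends in $A$ such that $A+e$ is unbalanced. The result has an odd-$K_5$-minor or a $\Pet_1$-minor.
\item Delete a vertex $v$ from $\Pet_1$ and add an unbalanced triangle on its three neighbours, so that the rim cycle through $v$ is replaced by a $4$-cycle of the same parity. The result $\Delta(v)$ has an odd-$K_5$-minor.
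\end{enumerate}
\end{LEM}
\begin{proof}
(i) Make all rim edges negative and contract the positive edge of each spoke.

(ii) If $e$ is parallel to an edge of $A$, then deleting that edge gives $\Pet_1$. Otherwise we may assume that $e=a_0a_2$. Delete $a_2a_3$, and contract $a_3a_4$ and $b_0b_3$. The edges outside the spokes now form the unbalanced triangle $a_0a_1a_2$ with a pendant edge, and a disjoint balanced $4$-cycle. Make them all negative. Contracting the positive edges of spokes $1,2,4$ and keeping the negative edges of spokes $0,3$ gives odd-$K_5$.

(iii) We may assume that $v\in\{a_0,b_0\}$. If $v=a_0$, delete the new edge $a_1a_4$. The $5$-cycles $b_0a_1a_2a_3a_4$ and $B$ are unbalanced and share only $b_0$. Make them negative and contract the positive edges of the four remaining spokes.

If $v=b_0$, delete $a_4a_0$ and contract $a_0a_1$, $a_2a_3$, $a_3a_4$, and $b_1b_4$. Five vertices remain. The edges outside the spokes form two unbalanced triangles on the edge $b_2b_3$ and a pendant edge, so they can be made negative. The other four pairs of vertices are joined by spokes.
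\end{proof}

\begin{LEM}\label{seven}
Subdivide the rim edges of some $\Pet_k$, and add two vertex-disjoint digons, each joining a new vertex of $A$ to a new vertex of $B$. Whatever the signs on $A$ and $B$, the result has an odd-$K_5$-minor.
\end{LEM}
\begin{proof}
Call a digon $a_ib_j$ \emph{short} if $j-i=\pm1$ and \emph{long} if $j-i=\pm2$. It suffices to obtain a doubled Petersen graph with an additional short digon $a_ib_j$ and long digon $a_pb_q$. Indeed, after deleting $a_ia_j$ and $b_pb_q$, the rim edges form a forest and can be made negative. We then keep the negative edges of the two additional digons and contract the positive edges of the spokes.

Call the subdivided rim edges \emph{segments}. By contracting edges, we can move an end of a new digon to either end of its segment. Two ends on the same segment can be moved together to either end, or moved apart. If a new digon has an end on the segment $a_0a_1$, then it can be made short or long as follows.
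\[
\begin{array}{c|ccccc}
\text{segment of }B& b_0b_2&b_1b_4&b_1b_3&b_2b_4&b_0b_3\\ \hline
\text{short}&a_1b_2&a_0b_4&a_0b_1&a_0b_4&a_1b_0\\
\text{long}&a_0b_2&a_1b_4&a_0b_3&a_0b_2&a_1b_3
\end{array}
\]
This settles the case in which the new digons share no segment. The two entries in each column have a common end. So if the new digons share both segments, we move their ends together on one cycle and apart on the other.

By symmetry, it remains to consider the case in which they share the segment $a_0a_1$ only. If one of them uses $b_1b_3$ or $b_2b_4$, move both ends on $A$ to $a_0$. Otherwise, if one uses $b_0b_3$, move both to $a_1$. In either case that digon can still be given either type, and the other can be given at least one type. The last possibility is that they use $b_0b_2$ and $b_1b_4$, and then we take $a_0b_2$ and $a_0b_4$.
\end{proof}

A \emph{Petersen cut} of a signed graph $G$ is a set of five digons that are the spokes of a $\Pet_k$-minor of $G$, for some $k$, and whose ten edges form a cut of $G$. A Petersen cut of a contraction of $G$ is also a Petersen cut of $G$.

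\begin{LEM}\label{cut}
Let $G\in\cK$ be $2$-connected. Deleting the edges of a Petersen cut leaves exactly two components, called its \emph{sides}. Each side is balanced and contains one end of each of the five digons.
\end{LEM}
\begin{proof}
By Lemma~\ref{small}(i) we have $k=0$. Since the Petersen graph is cubic, $G$ has a subgraph $H$ consisting of balanced subdivisions of $A$ and $B$ and five disjoint $a_i$--$b_i$ paths, each with one edge replaced by a digon of the cut. Deleting the edges of these digons splits $H$ into two connected graphs $H_A$ and $H_B$. Here $H_A$ is the subdivided cycle $A$ with a possibly trivial path, or \emph{leg}, at each $a_i$. As $G$ is connected, there are exactly two sides, one containing $H_A$ and the other $H_B$.

Make $H_A$ positive, and suppose that its side contains an unbalanced cycle $Z$. Then there is an odd path $Q$ with distinct ends in $H_A$ and no edge or internal vertex in $H$. Indeed, if $Z$ meets $H_A$ in at least two vertices, then $Q$ can be found in $Z$. Otherwise take two disjoint paths from $Z$ to $H$, which necessarily stay in the side, and join them by the appropriate arc of $Z$.

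If both ends of $Q$ lie on the same leg, then $H\cup Q$ has a $\Pet_0^+$-minor. Otherwise we can contract $H$ to $\Pet_0$ while keeping the ends of $Q$ distinct, and Lemma~\ref{small}(ii) applies. Both outcomes contradict $G\in\cK$. The other side is symmetric.
\end{proof}

\section{Cycle decompositions avoiding digons}\label{sec:faithful}
Let $\cD$ be a set of edge-disjoint digons of a signed graph $G$. We call these digons and their edges \emph{marked}. The marked digons of a subgraph are the members of $\cD$ that it contains. A cycle decomposition is \emph{faithful} if none of its cycles is a marked digon; its cycles need not be balanced. In this section we show that a Petersen cut is the only obstruction to a faithful decomposition in $\cK$.

\begin{LEM}\label{colour}
Let $G$ be Eulerian. If every component of $G\setminus E(\cD)$ contains an even number of ends of marked digons, counted with multiplicity, then $G$ has a faithful decomposition.
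\end{LEM}
\begin{proof}
Pair up the ends in each component, and join each pair by a path in that component. The symmetric difference of these paths, together with one edge of each marked digon, is Eulerian. So is its complement, and neither contains a marked digon. Decompose both into cycles.
\end{proof}

We need the following result of Ellingham~\cite{ellingham}. This formulation, and a short proof of a stronger statement, can be found in Kaiser, Sereni, and Yilma~\cite[Theorems 1 and 2]{KSY}.

\begin{THM}[Ellingham]\label{ellingham}
Suppose that a simple cubic graph consists of two disjoint cycles $A,B$ and a perfect matching $M$ between them. Then either some $4$-cycle contains two edges of $M$, or $A\cup B$ together with five edges of $M$ is a subdivision of the Petersen graph.
\end{THM}

\begin{PROP}\label{faithful}
Let $G\in\cK$ be $2$-connected and Eulerian, and let $\cD$ be a set of edge-disjoint digons of $G$ with $G\notin\cD$. Then $G$ has a faithful decomposition, or five members of $\cD$ form a Petersen cut.
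\end{PROP}
\begin{proof}
Take a counterexample with $\abs{E(G)}$ minimum. Clearly $\cD\ne\emptyset$ and $G$ has at least three vertices.

\begin{CLAIM}\label{c1}
$G$ has minimum degree at least four. If $D\in\cD$, then no block of $G\setminus E(D)$ is a $2$-cycle.
\end{CLAIM}
Contracting an edge at a vertex of degree two would give a smaller counterexample. Let $D$ have ends $x,y$, and suppose that a block $Z$ of $G\setminus E(D)$ is a $2$-cycle. The blocks form a path from $x$ to $y$, and $Z$ is not the only one. Contract $Z$ to a vertex. The resulting graph is $2$-connected and has no Petersen cut of marked digons, so it has a faithful decomposition. Adding one edge of $Z$ to each of the two cycles that use edges of $D$ gives a faithful decomposition of $G$, a contradiction.

\begin{CLAIM}\label{c2}
There is no $2$-separation $(N,K)$ of $G$ such that $N$ is $2$-connected and Eulerian and has a Petersen cut of marked digons.
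\end{CLAIM}
Suppose that there is one, with boundary $\{x,y\}$. The vertices $x$ and $y$ lie on opposite sides of the cut, since otherwise it is a Petersen cut of $G$. In particular, no marked digon has one edge in $N$ and the other in $K$. Obtain $N'$ and $K'$ from $N$ and $K$ by adding a new marked digon $xy$. By Lemma~\ref{cut}, $N'$ has exactly six marked digons, and all of them join the two sides. So $N'$ has a faithful decomposition by Lemma~\ref{colour}. If $K'$ had one too, then we could delete the new edges and join the resulting $x$--$y$ paths in pairs to obtain a faithful decomposition of $G$.

By Lemma~\ref{digon} and minimality, $K'$ therefore has a Petersen cut. By Lemma~\ref{cut} the new digon belongs to this cut, and so it is a spoke of a $\Pet_0$-minor of $K'$. Now reduce $N$ to $\Pet_0$ by contractions and deletions inside its two connected sides. We may assume that $x$ becomes $a_0$ and $y$ becomes $b_j$. One of the paths
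\[
a_0a_1b_1b_4a_4a_3b_3b_0b_2,\qquad a_0b_0b_2a_2a_3b_3b_1b_4
\]
passes through three spokes before it reaches $b_j$. Hence $N$ can be reduced to two digons in series between $x$ and $y$. Thus $G$ has a $\Pet_0^+$-minor, a contradiction.

\begin{CLAIM}\label{c3}
If $N\notin\cD$ is a $2$-connected Eulerian proper subgraph of $G$, then $G\setminus E(N)$ has no faithful decomposition.
\end{CLAIM}
Otherwise choose a maximal $N$ for which there is such a decomposition $\cC$. Then $N$ has no faithful decomposition, so it has a Petersen cut of marked digons. Since $G$ is $2$-connected, $\cC$ includes a chain between two distinct vertices of $N$. Take a shortest one over all pairs of vertices. By Lemma~\ref{chain} and maximality, $G$ is the union of $N$ and this chain. If the chain has more than one cycle, then it meets $N$ in just two vertices, contrary to Claim~\ref{c2}. So it is a single cycle $Z$.

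A marked digon outside the cut is neither equal to $Z$ nor, by Lemma~\ref{cut}, contained in $N$. Nor can it have one edge in $N$ and one edge $e$ in $Z$, by Lemma~\ref{cut} applied to $N+e$. Hence $\abs\cD=5$. As $\cD$ is not a Petersen cut of $G$, the cycle $Z$ meets both sides. But then $G\setminus E(\cD)$ is connected, and Lemma~\ref{colour} gives a contradiction.

\begin{CLAIM}\label{c4}
Let $D\in\cD$ have ends $x,y$. Then $G\setminus E(D)$ has a faithful decomposition, and every such decomposition is an $x$--$y$ chain $C_1,\dots,C_k$. If $C_i\cup C_{i+1}$ contains no marked digon, then $C_i$ and $C_{i+1}$ share only one vertex.
\end{CLAIM}
Each block of $G\setminus E(D)$ meets the rest of $G$ in two vertices. It has a faithful decomposition by minimality and Claims~\ref{c1} and~\ref{c2}. Any $x$--$y$ chain in a faithful decomposition of $G\setminus E(D)$ must use all its cycles, by Claim~\ref{c3} applied to the union of $D$ and the chain.

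Suppose that $C_i\cup C_{i+1}$ contains no marked digon and is $2$-connected. It has a cycle $Z$ through a vertex of $C_{i-1}$ and a vertex of $C_{i+2}$, where $C_0=\{x\}$ and $C_{k+1}=\{y\}$. Replace $C_i$ and $C_{i+1}$ by a cycle decomposition of their union that contains $Z$. The new decomposition is faithful and includes an $x$--$y$ chain that omits a cycle. This contradiction proves the claim.

\medskip
It follows that $G$ is $4$-regular. By Claim~\ref{c1} the marked digons are then vertex-disjoint. We call their ends \emph{terminals}.

Fix $D\in\cD$, and colour the cycles of a chain from Claim~\ref{c4} alternately red and blue. Every other marked digon has exactly one red edge, and every cut has an even number of red edges. So each component of $G\setminus E(\cD)$ has an even number of terminals outside $D$. By Lemma~\ref{colour}, some component has an odd number of terminals. Hence there are exactly two such components, $A$ and $B$, and $D$ joins them. Since $D$ was arbitrary, all marked digons join $A$ to $B$, there is no other component, and $\abs\cD$ is odd.

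\begin{CLAIM}\label{c5}
$A$ and $B$ are cycles.
\end{CLAIM}
Suppose that a vertex $v$ has degree four in $A$, say. Split an Euler tour of $A$ into two closed trails starting at $v$. Exactly one of them has an odd number of terminals. Choose $D\in\cD$ with ends $x,y$ such that $x$ lies on this trail. Colour each of the two trails by starting with red and changing colour at each terminal other than $x$. Colour an Euler tour of $B$ starting at $y$ in the same way, changing colour at each terminal other than $y$. Give each marked digon other than $D$ one edge of each colour.

Both colour classes are Eulerian, and all four edges at $v$ are red. Decomposing the classes into cycles gives a faithful decomposition of $G\setminus E(D)$, which is an $x$--$y$ chain $C_1,\dots,C_k$. The cycles $C_i$ and $C_{i+1}$ through $v$ are both red, so they share only $v$ by Claim~\ref{c4}. Now $B$ is connected, contains $y$, and avoids $v$. It is therefore disjoint from $C_1\cup\dots\cup C_i$. Every marked edge has an end in $B$, so $C_1$ has no marked edge, and it shares only one vertex with $C_2$. But every vertex of $C_1$ other than $x$ lies in $C_2$, because $G$ is $4$-regular. Thus $C_1$ is a $2$-cycle and a block of $G\setminus E(D)$, contrary to Claim~\ref{c1}. This proves the claim.

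\medskip
We can now apply Theorem~\ref{ellingham}, regarding each marked digon as one edge. Suppose that a $4$-cycle uses edges of two marked digons. Deleting its edges leaves a Hamiltonian, and hence $2$-connected, subgraph, which contradicts Claim~\ref{c3}. So five marked digons form a subdivided doubled Petersen graph with $A$ and $B$. If $\abs\cD=5$, then they form a Petersen cut. If $\abs\cD\ge7$, then $G$ has an odd-$K_5$-minor by Lemma~\ref{seven}. In both cases we have a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main-signed}}\label{sec:proof}
Throughout this section, $G$ is a counterexample to Theorem~\ref{main-signed} with as few edges as possible. It has at least three vertices, since otherwise its edges can be paired by sign. It has minimum degree at least four, since otherwise we contract an edge at a vertex of degree two. The next lemma is a variant of the reductions in~\cite[Section 6]{HOV}.

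\begin{LEM}\label{2sep}
Let $(G_1,G_2)$ be a $2$-separation of $G$ in which $G_1$ is $2$-connected, Eulerian, and not a digon. Then $G_2$ is a digon or two digons in series. Moreover, every $2$-cycle of $G$ is a digon.
\end{LEM}
\begin{proof}
First consider a $2$-separation $(H_1,H_2)$, with boundary $\{x,y\}$, in which both parts are Eulerian and odd. We claim that one part is a digon. If not, then adding a digon $xy$ to $H_i$ gives a $2$-connected Eulerian even signed graph, which is a proper minor of $G$ by Lemma~\ref{digon}. So each $H_i$ can be partitioned into balanced cycles, an even $x$--$y$ path, and an odd $x$--$y$ path. Joining the paths of equal parity shows that $G$ is decomposable, a contradiction.

If $G_1$ is odd, then the claim shows that $G_2$ is a digon. If $G_1$ is even, then it is decomposable by minimality. So $G_2$ is not, and by minimality it has an odd block. As $G_2$ is even, its path of blocks splits at a cut vertex into two odd Eulerian subgraphs $H$ and $H'$. The claim, applied to $(H,H'\cup G_1)$ and $(H',H\cup G_1)$, shows that both are digons.

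Finally, suppose that $G_1$ is a balanced $2$-cycle. Then the rest of $G$ is even, so it consists of two digons in series. But then $G$ decomposes into two balanced triangles.
\end{proof}

In particular, no three edges of $G$ are parallel, and the digons of $G$ are edge-disjoint. We mark all of them. A faithful decomposition is now simply one without $2$-cycles.

\begin{LEM}\label{start}
$G$ has a faithful decomposition containing a balanced cycle.
\end{LEM}
\begin{proof}
If $G$ had a Petersen cut, then its sides would be Eulerian and, by Lemma~\ref{cut}, balanced. They would thus be even. The cut has five negative edges, so $G$ would be odd. Hence $G$ has a faithful decomposition by Proposition~\ref{faithful}.

If $G$ has a digon, then exchanging its two edges between their cycles changes the parities of both cycles, so we can make one of them balanced. If $G$ has no digon, then every cycle decomposition is faithful. In this case we use that $G$ contains a \emph{theta}, that is, three internally disjoint paths with the same ends. Two of these paths have equal parity, and the balanced cycle they form extends to a cycle decomposition.
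\end{proof}

The following lemma is the key step. It finds seven of the ten edges of an odd-$K_5$.

\begin{LEM}\label{core}
There are adjacent vertices $u,v$ of degree four with three common neighbours $s_1,s_2,s_3$, such that $G-\{u,v\}$ is $2$-connected and each triangle $uvs_i$ is unbalanced.
\end{LEM}
\begin{proof}
Choose a maximal $2$-connected Eulerian subgraph $N$, other than a digon, such that the subgraph $F$ formed by the remaining edges has a faithful decomposition $\cC$ containing a balanced cycle $C$. Such a choice exists by Lemma~\ref{start}, since $N$ may be any other cycle of the decomposition given there. Let $S=V(N)\cap V(F)$. The vertices of $F$ outside $S$ have degree at least four in $F$.

Since $F$ has a cycle of length at least three, Lemma~\ref{2sep} and $2$-connectivity give $\abs S\ge3$. Also $V(F)\ne S$. Otherwise $N$ is spanning, so $G\setminus E(C)$ is $2$-connected and even, and hence decomposable.

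Say that a cycle $C'$ of $F$ \emph{scatters} $S$ if no component of $F\setminus E(C')$ contains two vertices of $S$. Isolated vertices count as components here. We have the following property.
\begin{equation}\label{scatter}
\text{Each balanced cycle in a faithful decomposition of $F$ scatters $S$.}
\end{equation}
Indeed, otherwise the remaining cycles include a chain between two vertices of $S$, and by Lemma~\ref{chain} we could add this chain to $N$.

Every component of $F$ contains two vertices of $S$, as $G$ is $2$-connected. So $F$ is connected by~\eqref{scatter}, and every component of $F\setminus E(C)$ meets $C$.

We next show that $F$ is simple. A cycle $C'\in\cC\setminus\{C\}$ lies in one component of $F\setminus E(C)$. At least two vertices of $S$ lie in other components, and they are joined through $C$ in $F\setminus E(C')$. So $C'$ does not scatter $S$. If $F$ had a digon, then one of its edges would lie in such a cycle $C'$. Exchanging the edges of the digon if necessary, we could make $C'$ balanced, contrary to~\eqref{scatter}. Thus $F$ is simple, and all its cycle decompositions are faithful. Consequently \emph{every} balanced cycle of $F$ scatters $S$.

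Let $K$ be a component of $F\setminus E(C)$ that has an edge; one exists because $V(F)\ne S$. Let $K_1,K_2$ be any two other components that meet $S$, and let $x_i$ be any vertex of $K_i$ on $C$. Let $R$ be either of the two $x_1$--$x_2$ arcs of $C$. The union of $K_1$, $K_2$, and the other arc joins two vertices of $S$. Hence $K\cup R$ has no balanced cycle, and so contains no theta. Since $K$ is Eulerian, it follows that all blocks of $K$ are cycles and that $R$ contains at most one vertex of $K$.

Thus $K$ has at most two vertices on $C$ and at most one in $S$, and only these vertices can have degree two in $K$. A simple connected graph whose blocks are cycles has at least three vertices of degree two, with equality only for a triangle. So $K$ is a triangle $uvs_3$ with $u,v\in V(C)\setminus S$ and $s_3\in S\setminus V(C)$. Moreover, $\{u,v\}$ separates $x_1$ from $x_2$ on $C$, for every choice of $K_1,K_2,x_1,x_2$. This forces $\abs S=3$.

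The same conclusions hold for every component that has an edge. So a second such component would meet $S$, and we may call it $K_1$. Its two vertices on $C$ would separate $u$ from $x_2$. But they both lie on the $u$--$v$ arc that avoids $x_2$, which is impossible. Therefore $F=C\cup K$. The vertices of $C$ other than $u$ and $v$ have degree two in $F$ and so belong to $S$. Hence $C=us_1vs_2$, where $S=\{s_1,s_2,s_3\}$, and $N=G-\{u,v\}$. No triangle $uvs_i$ scatters $S$, so all three are unbalanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-signed}]
Take $u,v,s_1,s_2,s_3$ as in Lemma~\ref{core}, and let $N=G-\{u,v\}$. Re-sign so that $uv$ is negative and the six edges $us_i$, $vs_i$ are positive. Then $N$ is Eulerian and odd. Contracting $us_1$ and $vs_3$ shows that $N$ with an added digon $s_1s_3$ is a proper minor of $G$, and this minor is decomposable by minimality. So $N$ can be partitioned into balanced cycles, an odd $s_1$--$s_3$ path $R$, and an even $s_1$--$s_3$ path $Q$. The union $G'$ of $R$, $Q$, and the seven edges at $u$ and $v$ is therefore not decomposable.

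If $Q$ avoids $s_2$, then $G'$ decomposes into the balanced cycles $R\cup s_1uvs_3$ and $Q\cup s_1vs_2us_3$. So $s_2$ divides $Q$ into an $s_1$--$s_2$ path $Q_1$ and an $s_2$--$s_3$ path $Q_3$ of equal parity. If both are even, then $G'$ decomposes into the balanced cycles
\[
R\cup s_1uvs_3,\qquad Q_1\cup s_1vs_2,\qquad Q_3\cup s_2us_3.
\]
Hence $Q_1$ and $Q_3$ are odd. Now $G'$ is the edge-disjoint union of the cycles
\[
Q_1\cup s_1uvs_2,\qquad Q_3\cup s_2us_3,\qquad R\cup s_1vs_3,
\]
of which only the first is balanced. If $R$ meets $Q_3$ in a vertex other than $s_3$, then the union of the last two is $2$-connected and even, and so it is decomposable by minimality. Thus $R$ meets $Q_3$ only in $s_3$, and by symmetry it meets $Q_1$ only in $s_1$.

So $R$, $Q_1$, and $Q_3$ are internally disjoint odd paths joining the three pairs in $\{s_1,s_2,s_3\}$. Reducing each to a negative edge and re-signing on the cut around $\{u,v\}$ gives an odd-$K_5$-minor. This contradicts $G\in\cK$.
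\end{proof}

\section{Proofs of Theorems~\ref{oneminor} and~\ref{3conn-signed}}\label{sec:cons}
\begin{proof}[Proof of Theorem~\ref{oneminor}]
Odd-$K_5^-$ is a minor of $\Pet_1$: delete an edge of $A$, make the other rim edges negative, and contract the positive edges of the spokes. It is also a minor of $\Pet_0$, and hence of $\Pet_0^+$, by the construction in the proof of Lemma~\ref{small}(ii) with the edge $a_0a_2$ omitted. So (ii) implies (i) by Theorem~\ref{main}.

If (ii) fails, then $H$ has at least six vertices or $H=K_5$. In the first case $K_5$ violates (i). In the second case, subdivide each positive edge of $\Pet_1$ once and forget the signs. The resulting graph violates (i) by Proposition~\ref{sharp}.
\end{proof}

Theorem~\ref{3conn-signed}, and with it Theorem~\ref{3conn}, follows from Theorem~\ref{main-signed} and our last proposition.

\begin{PROP}
If a $3$-connected signed graph $G$ has no odd-$K_5$-minor and no five vertex-disjoint digons, then $G\in\cK$.
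\end{PROP}
\begin{proof}
We represent a minor by a \emph{model}. This consists of disjoint trees $T(v)$ in $G$, one for each vertex $v$ of the minor, and an edge of $G$ for each edge of the minor, such that contracting the trees gives the minor.

Consider a model of $\Pet_1$ or $\Pet_0^+$, and let $v\in\{a_0,b_0\}$. Let $R_v$ be the path in $T(v)$ between the two rim edges at $v$, and let $S_v$ be the path between the two digon edges at $v$. We say that $v$ is \emph{split} if $R_v$ and $S_v$ share an edge. In that case, contracting all other tree edges replaces $v$ by an edge $v'v''$. Each of $v',v''$ has one rim edge, and $v'v''$ forms an unbalanced triangle with the two digon edges.

If $v$ is not split, let $x$ be the vertex of $R_v$ nearest to $S_v$. We can shrink $T(v)$ to the union of $S_v$ and the path from $S_v$ to $x$, and give the two parts of $R_v-x$ to the neighbouring trees. Both rim edges then end at $x$, which we call the \emph{root} of $T(v)$.

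\medskip
Suppose first that $G$ has a model of $\Pet_1$. Each spoke extends through its two trees to an unbalanced cycle, and these five cycles are disjoint. So we may assume that the cycle $Z$ of spoke $0$ has at least three vertices. If $v\in\{a_0,b_0\}$ is split, then contracting the rim edges at $v'$ and $v''$ gives $\Delta(v)$, contrary to Lemma~\ref{small}(iii). Hence we may assume that $T(a_0)$ and $T(b_0)$ have roots $x$ and $y$.

Let $W$ consist of $x$, $y$, and the vertices of the other eight trees. There are two disjoint paths from $Z$ to $W$ that end at $x$ and $y$. By $3$-connectivity and the augmenting form of Menger's theorem, there are three disjoint paths from $Z$ to $W$ that end at $x$, $y$, and some third vertex $t$. If $t\in T(a_j)$, contract the arc of $Z$ that joins the paths to $t$ and $y$ and avoids the path to $x$. If $t\in T(b_j)$, do the same with $x$ and $y$ exchanged. In this way we obtain as a minor $\Pet_1$ with an additional edge $a_jb_0$ or $a_0b_j$, where $j\ne0$.

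Write this edge as $a_pb_q$. If $q-p=\pm1$, then both its ends are neighbours of $v=a_q$. If $q-p=\pm2$, then both are neighbours of $v=b_p$. Contract the rim edge from $v$ to its third neighbour, and keep the edge of the spoke at $v$ that makes the resulting triangle unbalanced. This gives $\Delta(v)$, again contrary to Lemma~\ref{small}(iii). So $G$ has no $\Pet_1$-minor.

\medskip
Now suppose that $G$ has a model of $\Pet_0^+$, and choose one in which $T(a_0)\cup T(b_0)$ has as few vertices as possible. If $v\in\{a_0,b_0\}$ is split, then replacing the edge $v'v''$ by the path $v'mv''$ makes the rim cycle unbalanced, and we obtain a $\Pet_1$-minor. So neither vertex is split, and by minimality $T(a_0)$ has a root $x$. Let $p$ be the vertex of $S_{a_0}$ nearest to $x$. The vertices of $S_{a_0}-p$ could be given to $T(m)$. By minimality, therefore, $T(a_0)$ is a path from $x$ to $p$, and both digon edges end at $p$. Similarly, $T(b_0)$ is a path from its root to a vertex $q$ at which both digon edges end.

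Since $G-\{p,q\}$ is connected, there is a path $Q$ from $T(m)$ to a vertex $t\notin\{p,q\}$ of another tree, with no internal vertex in any tree. Suppose that $t\in T(a_0)$. Then there is a second path from $t$ to $T(m)$, which follows $T(a_0)$ to $p$ and uses one of the two digon edges. Choose that edge so that the two paths close up through $T(m)$ to an unbalanced cycle. Giving the internal vertices of both paths to $T(m)$ yields a model with a smaller $T(a_0)$, a contradiction. Likewise $t\notin T(b_0)$.

By symmetry we may assume that $t\in T(a_j)$ with $j\ne0$. Then $G$ has as a minor $\Pet_0^+$ with an additional edge $ma_j$. Contracting the appropriate edge of the digon $a_0m$ gives $\Pet_0$ with an edge $e=a_0a_j$ such that $A+e$ is unbalanced. By Lemma~\ref{small}(ii), $G$ has an odd-$K_5$-minor or a $\Pet_1$-minor. This contradiction completes the proof.
\end{proof}

\end{document}
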